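\documentclass{amsart}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{conv}[thr]{Convention}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}

\begin{document}

\title[A short proof of an upper bound for nonnegative rank]{A short proof of an upper bound\\ for nonnegative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof that a nonnegative $m$-by-$n$ matrix of rank three has nonnegative rank at most $\left\lceil\frac{6\min\{m,n\}}{7}\right\rceil$, and hence that every convex $n$-gon is a projection of a polytope with at most $\left\lceil\frac{6n}{7}\right\rceil$ facets. These bounds are due to Shitov and, independently, to Padrol and Pfeifle.
\end{abstract}

\maketitle

\section{Preliminaries}

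Let $P$ be a convex polytope. Its \textit{extension complexity} is the least number of facets of a polytope that can be mapped onto $P$ by a linear projection. If we evaluate the affine functions that define the facets of $P$ at the vertices of $P$, we get a nonnegative matrix, called a \textit{slack matrix}, with a row for each facet and a column for each vertex.

The \textit{nonnegative rank} of a matrix $A\in\R_+^{m\times n}$ is the least $k$ such that $A=BC$ for some $B\in\R_+^{m\times k}$ and $C\in\R_+^{k\times n}$. In other words, it is the least number of nonnegative vectors whose nonnegative combinations include every row of $A$. Yannakakis~\cite{Yan} showed that bounding the extension complexity of a polytope amounts to bounding the nonnegative rank of its slack matrix. Polygons have slack matrices of rank three, so their study is tied to the following question of Beasley and Laffey.

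\begin{prob}\cite[Conjecture 3.2]{BL}\label{probBL}
For which $n\geq3$ can a nonnegative $n$-by-$n$ matrix of rank three have nonnegative rank $n$?
\end{prob}

Such matrices exist for $n\leq6$; see~\cite{GG, GPT}. Shitov~\cite{Shi} ruled out all larger $n$ by proving the bounds stated in the abstract, and Padrol and Pfeifle~\cite{PP} reached the same bounds independently. The later estimate $147\,n^{2/3}$ of~\cite{Shi2} is stronger asymptotically, but it improves on $\left\lceil\frac{6n}{7}\right\rceil$ only when $n$ exceeds five million.

In both~\cite{Shi} and~\cite{PP}, the difficulty lies in the case of a heptagon. One has a construction of size six that works under a side condition, and one must show that the condition holds for some labeling of the heptagon. In~\cite{Shi}, this is done by iterating a rational map in six variables and computing several expressions along its orbit. In~\cite{PP}, it is done by studying how seven auxiliary lines cross the heptagon and then applying a cyclic identity between products of determinants.

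Our proof rests on two inequalities instead. We scale the rows of the slack matrix so that they satisfy a recurrence $r_{i+3}=r_i-b_ir_{i+1}+a_ir_{i+2}$, and a look at two columns gives
$$a_ia_{i+1}>b_{i+1},\qquad b_ib_{i+1}>a_i.$$
These inequalities yield both the right labeling and the nonnegativity of the factorization, in a few lines each. The argument relies on none of the results cited here, and all its computations are written out.

Several ingredients come from earlier work. The recurrence is the normalization of projective polygons used by Ovsienko, Schwartz, and Tabachnikov~\cite{OST} for the pentagram map. The differences $a_ia_{i+1}-b_{i+1}$ and $b_ib_{i+1}-a_i$ are entries of the associated $2$-frieze pattern, and their positivity for convex polygons is known from Morier-Genoud, Ovsienko, and Tabachnikov~\cite{MOT}. Our six vectors are a dual form of the six-vertex polytope of~\cite{PP}; see also~\cite{PW}. Going around the heptagon in steps of three occurs in both~\cite{Shi} and~\cite{PP}, and the passage from heptagons to arbitrary matrices follows~\cite{Shi}. What is new is the observation that the two inequalities above are all that the heptagon case needs.

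Section~2 treats the heptagon. Section~3 deduces the bounds for matrices of rank three and for polygons.

\section{Factoring a heptagonal matrix}

The goal of this section is to express the rows of a slack matrix of a heptagon through six nonnegative vectors. Only the rank and the sign pattern of the matrix will matter.

\begin{conv}\label{convhept}
In this section, all indexes are taken modulo $7$, and inequalities and maxima of vectors are understood entrywise. A $7$-by-$7$ matrix with rows $r_0,\dots,r_6$ is called \textit{heptagonal} if it has rank three and, for every $j$, its $j$th column has zeros in the rows $r_j$, $r_{j+1}$ and positive entries in the other five rows.
\end{conv}

Multiplying rows by positive numbers keeps a matrix heptagonal and does not change its nonnegative rank. We begin by choosing convenient multipliers.

\begin{lem}\label{lemrec}
The rows of a heptagonal matrix can be multiplied by positive numbers so that, for some reals $a_i$, $b_i$ and all $i$,
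\begin{equation}\label{eqrec}
r_{i+3}=r_i-b_ir_{i+1}+a_ir_{i+2}.
\end{equation}
\end{lem}

\begin{proof}
In a vanishing linear combination of $r_i,r_{i+1},r_{i+2}$, the coefficients of $r_{i+2}$ and $r_i$ are zero, as the columns $i$ and $i+1$ show. Since $r_{i+1}\neq0$, these three rows form a basis of the row space, and we can write
$$r_{i+3}=c_ir_i-b_ir_{i+1}+a_ir_{i+2}.$$
Here $c_i$ is the ratio of the entries of $r_{i+3}$ and $r_i$ in the column $i+1$, so $c_i>0$. Also, $c_i$ is the determinant of the change of basis from $(r_i,r_{i+1},r_{i+2})$ to $(r_{i+1},r_{i+2},r_{i+3})$. Seven such changes bring us back to the initial basis, so $c_0c_1\cdots c_6=1$, however the rows are scaled. Now rescale $r_3,r_6,r_2,r_5,r_1,r_4$ in turn to make $c_0,c_3,c_6,c_2,c_5,c_1$ equal to $1$. Then $c_4=1$ as well.
\end{proof}

The next lemma contains the two inequalities on which the proof depends.

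\begin{lem}\label{lemineq}
If a heptagonal matrix satisfies~\eqref{eqrec}, then all $a_i$, $b_i$ are positive, and
\begin{equation}\label{eqineq}
a_ia_{i+1}>b_{i+1},\qquad b_ib_{i+1}>a_i\qquad\mbox{for all $i$.}
\end{equation}
\end{lem}

\begin{proof}
By cyclic symmetry, it is enough to consider the relations
$$r_3=r_0-b_0r_1+a_0r_2,\qquad r_4=r_1-b_1r_2+a_1r_3.$$
In the column $0$, where $r_0$ and $r_1$ vanish, they read $r_3=a_0r_2$ and $r_4=(a_0a_1-b_1)r_2$. In the column $3$, where $r_3$ and $r_4$ vanish, they read $r_1=b_1r_2$ and $r_0=(b_0b_1-a_0)r_2$. The matrix entries in these four equations are positive, and hence so are $a_0$, $a_0a_1-b_1$, $b_1$, and $b_0b_1-a_0$.
\end{proof}

Now we find the labeling for which the factorization will work.

\begin{lem}\label{lemindex}
If positive numbers $a_i$, $b_i$ satisfy~\eqref{eqineq}, then $a_{k+1}\geq1$ and $b_{k+3}\geq1$ for some $k$.
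\end{lem}

\begin{proof}
If every $b_i$ is at least $1$, then $a_0a_1>b_1\geq1$, so one of $a_0$, $a_1$ exceeds $1$, and we are done. Suppose that some $b_i$ is less than $1$. Multiplying the two inequalities~\eqref{eqineq}, we get $b_ia_{i+1}>1$ for all $i$. In particular, $b_0b_1b_2>b_0a_1>1$, so some $b_i$ is greater than $1$. Since steps of three visit all residues modulo $7$, there is a $k$ with $b_k<1\leq b_{k+3}$, and then $a_{k+1}>1/b_k>1$.
\end{proof}

We are ready to write down the six vectors.

\begin{thr}\label{thrhept}
The nonnegative rank of a heptagonal matrix is at most $6$.
\end{thr}

\begin{proof}
By the lemmas above, after a scaling of the rows and a cyclic shift of the indexes, we have~\eqref{eqrec}, \eqref{eqineq}, $a_1\geq1$, and $b_3\geq1$. Using~\eqref{eqrec} with $i=0$ and $i=4$, we put
\begin{equation}\label{eqpq}
p=r_0-b_0r_1=r_3-a_0r_2,\qquad q=r_0-a_4r_6=r_4-b_4r_5.
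\end{equation}
Clearly, $p\leq r_0,r_3$ and $q\leq r_0,r_4$. We also have $p\leq r_4$ and $q\leq r_3$, because
\begin{align*}
a_1p&=a_1r_3-a_0a_1r_2\leq a_1r_3-b_1r_2=r_4-r_1\leq a_1r_4,\\
b_3q&=b_3r_4-b_3b_4r_5\leq b_3r_4-a_3r_5=r_3-r_6\leq b_3r_3.
\end{align*}
In each line, the first inequality comes from~\eqref{eqineq}, and the equality after it is~\eqref{eqrec}. Therefore, with $z=\max\{0,p,q\}$, the six vectors
\begin{equation}\label{eqsix}
r_0-z,\quad r_3-z,\quad r_4-z,\quad z,\quad z-p,\quad z-q
\end{equation}
are nonnegative. By~\eqref{eqpq}, each of $r_0$, $b_0r_1$, $a_0r_2$, $r_3$, $r_4$, $b_4r_5$, $a_4r_6$ has the form $u-w$ with $u\in\{r_0,r_3,r_4\}$ and $w\in\{0,p,q\}$, and $u-w=(u-z)+(z-w)$ is a sum of two of the vectors~\eqref{eqsix}.
\end{proof}

\begin{remr}
If the $r_i$ are viewed as the affine functions defining the edges of a heptagon, and $z$ as a third coordinate, then the six inequalities $0,p,q\leq z\leq r_0,r_3,r_4$ describe a three-dimensional polytope that projects onto the heptagon.
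\end{remr}

\section{Main results}

It remains to pass from heptagons to the general case, which we do as in~\cite[Section 3]{Shi}. The first step deals with seven arbitrary rows.

\begin{thr}\label{thrseven}
If a nonnegative matrix $A$ has seven rows and rank at most three, then its nonnegative rank is at most $6$.
\end{thr}

\begin{proof}
We may assume $A\neq0$. Let $I$ be the set of nonnegative vectors with coordinate sum $1$ in the column space of $A$. This is a polytope cut out by the seven inequalities $x_i\geq0$ from an affine space of dimension at most two, so it has at most seven vertices. Let $S$ be the matrix having these vertices as columns. Every column of $A$ is a nonnegative multiple of a point of $I$, so $A=SC$ with $C$ nonnegative.

If $S$ has at most six columns, there is nothing more to prove. Otherwise $I$ is a heptagon, and each of the seven inequalities defines its own edge of $I$. Listing the edges and vertices in cyclic order makes $S$ heptagonal, so Theorem~\ref{thrhept} applies to $S$ and gives the desired factorization of $A$.
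\end{proof}

The general bound follows by splitting the rows into groups of seven.

\begin{thr}\label{thrmain}
Every matrix $A\in\R_+^{m\times n}$ of rank at most three has nonnegative rank at most $\left\lceil\frac{6\min\{m,n\}}{7}\right\rceil$.
\end{thr}

\begin{proof}
Transposing $A$ if necessary, assume $m\leq n$, and write $m=7s+t$ with $0\leq t\leq6$. Form $s$ disjoint groups of seven rows. By Theorem~\ref{thrseven}, the rows in each group are nonnegative combinations of six nonnegative vectors. Together with the $t$ remaining rows, this gives $6s+t=\left\lceil\frac{6m}{7}\right\rceil$ nonnegative vectors whose nonnegative combinations include all rows of $A$.
\end{proof}

In particular, no $n\geq7$ has the property asked for in Problem~\ref{probBL}. We conclude with the bound for polygons, including the easy direction of the argument of Yannakakis~\cite{Yan} for completeness.

\begin{thr}\label{thrpolygon}
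Every convex $n$-gon has extension complexity at most $\left\lceil\frac{6n}{7}\right\rceil$.
\end{thr}

\begin{proof}
Write the polygon as $P=\{x\in\R^2:\ell(x)\geq0\}$ with an affine map $\ell:\R^2\to\R^n$, and let $v_1,\dots,v_n$ be its vertices. The matrix with columns $\ell(v_j)$ is nonnegative and has rank at most three. By Theorem~\ref{thrmain}, it equals $BC$ with $B\in\R_+^{n\times k}$, $C\in\R_+^{k\times n}$, and $k\leq\left\lceil\frac{6n}{7}\right\rceil$; we may assume that $B$ has no zero column. Consider
$$Q=\{(x,y)\in\R^2\times\R^k:\ \ell(x)=By,\ y\geq0\}.$$
The projection of $Q$ to $\R^2$ lies in $P$. It contains every $v_j$, since we can take $y$ to be the $j$th column of $C$, and so it equals $P$. Finally, $Q$ is bounded because $P$ is bounded and $B$ is nonnegative with no zero column. Thus $Q$ is a polytope with at most $k$ facets.
\end{proof}

\end{document}
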